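\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Zeros of polynomials of small areal measure]
{A short proof of equidistribution for the areal Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pritsker proved that the zeros of squarefree integer polynomials
become equidistributed on the unit circle when the areal Mahler
measure grows subexponentially with the degree. We give a short
elementary proof. After the zeros are reflected into the disk, the
inequality $|A-B|\le|1-A\overline{B}|$ and the power series of the
logarithm turn the integrality of the discriminant into a bound for
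all power sums at once. The argument uses neither potential theory
nor Bilu's theorem, and its estimates are explicit.
\end{abstract}

\maketitle

\section{Definitions and comparison of heights}

Write $\D$ for the open unit disk and $\T$ for its boundary. For a
polynomial
\[
P(z)=\sum_{k=0}^n a_kz^k=a_n\prod_{j=1}^n(z-z_j)
\]
of degree $n\ge1$, Mahler's measure and its areal analog are
\[
M(P):=|a_n|\prod_{j=1}^n\max(1,|z_j|),\qquad
\|P\|_0:=\exp\left(\frac1\pi\iint_{\D}\log|P(z)|\,dA\right).
\]
The second height was introduced by Pritsker \cite{Pr08}. It never
exceeds the first, and the ratio of the two is unbounded: for
$P(z)=nz^n-1$ one has $M(P)=n$, while $\|P\|_0\to1$
\cite[Example 1.4]{Pr08}. After taking $n$th roots, however, the
areal measure does control Mahler's measure.

\begin{proposition}\label{prop1.1}
Let $P\in\C[z]$ have degree $n\ge1$ and $|P(0)|\ge1$, and set
$h:=\frac1n\log\|P\|_0$. Then $h\ge0$ and
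\begin{equation}\label{1.1}
\frac1n\log M(P)\le h+\frac32\sqrt h.
\end{equation}
\end{proposition}

A qualitative form of this fact occurs in the proof of
\cite[Theorem 2.1]{Pr08}. Choi and Samuels \cite{CS} obtained a
sharper inequality for $|P(0)|=1$ and $\|P\|_0<e$. Both arguments
start from a formula for $\|P\|_0$ in terms of the zeros. We do not
need that formula, since it is enough to discard the central part of
the area integral.

\section{Asymptotic distribution of zeros}

For a polynomial $P_n$ of degree $n$, let $\nu_n$ be the probability
measure that puts mass $1/n$ at each of its zeros. Our purpose is to
give a simple proof of the following theorem of Pritsker
\cite[Theorem 2.1]{Pr08}.

\begin{theorem}\label{thm2.1}
Let $P_n\in\Z[z]$ be polynomials with $\deg P_n=n$ and only simple
zeros, such that $\|P_n\|_0^{1/n}\to1$ as $n\to\infty$. Then
\[
\lim_{n\to\infty}\int f\,d\nu_n
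=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta
\]
for every bounded continuous function $f$ on $\C$. In particular,
$\nu_n$ tends to $d\theta/(2\pi)$ in the weak* topology.
\end{theorem}

The statement contains the one-dimensional case of Bilu's theorem
\cite{Bi}, in which the hypothesis is placed on Mahler's measure.
Pritsker's proof passes to a weak* limit of $\nu_n$, estimates its
logarithmic energy through truncated kernels, and identifies it by
the uniqueness of the equilibrium measure. Kelley \cite{Ke} treats
more general areal heights by means of the adelic equidistribution
theorem of Favre and Rivera-Letelier \cite{FRL}. For Mahler's measure
there is also a route through Siegel's lemma and estimates of
Erd\H{o}s--Tur\'an type, developed by Mignotte \cite{Mi}, Petsche
\cite{Pe}, and Carneiro and Das \cite{CD}.

We replace these tools by a direct computation with a single
polynomial, which gives the following estimates.

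\begin{theorem}\label{thm2.2}
Let $P\in\Z[z]$ have degree $n\ge1$ and simple nonzero zeros
$z_1,\dots,z_n$. Put $u_j:=z_j/|z_j|$ and
\[
\eta(P):=\frac{2\log(eM(P))+\log(n+1)}{n}.
\]
Then, with $\eta=\eta(P)$, we have for every $m\in\N$ that
\begin{equation}\label{2.1}
\frac1n\sum_{j=1}^n\bigl|\log|z_j|\bigr|\le\eta
\qquad\text{and}\qquad
\biggl|\frac1n\sum_{j=1}^nu_j^m\biggr|\le\sqrt{m\eta}+m\eta.
\end{equation}
\end{theorem}

Together with \eqref{1.1}, this also provides a rate in terms of
$\|P\|_0$. The first estimate in \eqref{2.1} is standard. For
irreducible $P$, a bound of the same order as the second was derived
in \cite[Section 2]{CD} from the Bombieri--Vaaler version of Siegel's
lemma. A related bound of Baker and Masser \cite[Corollary 1.3]{BM} is
mentioned there; we know that work only through \cite{CD}. Thus it is
the proof, rather than the form of \eqref{2.1}, that is of interest
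here.

Several ingredients of the proof are old. The lower bound for the
discriminant was used in such problems by Schur \cite{Sc}, and it is
the arithmetic input of \cite{Bi} and \cite{Pr08} as well. Expanding
the logarithmic kernel into a sum of squares is the classical way to
see that energy on $\T$ is nonnegative; compare Granville's account
\cite{Gr} of Bilu's theorem. Power sums of reflected zeros arise as
Fourier coefficients of $\log|P|$, see Soundararajan \cite{So}, and
regularization at the scale $1/n$ is used in \cite{FRL} and
\cite{Pr09}. The simplification comes from the pointwise inequality
\eqref{3.3} below. It deals in one step with the zeros off $\T$ and
with the singularity of the kernel, so that nothing has to be
truncated or mollified.

\section{Proofs}

We take for granted only Jensen's formula, the integrality of the
discriminant of an integer polynomial, and the density of
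trigonometric polynomials in $C(\T)$.

\subsection{Proof for Section 1}

\begin{proof}[Proof of Proposition \ref{prop1.1}]
By Jensen's formula, the mean of $\log|P|$ over the circle $|z|=r$ is
\[
J(r)=\log|a_n|+\sum_{j=1}^n\log\max(r,|z_j|).
\]
Hence $J(r)\ge\log|a_0|\ge0$ for all $r>0$, and
$J(r)\ge\log M(P)+n\log s$ for $0<s\le r\le1$. It follows that
$h\ge0$ and
\[
nh=\int_0^1J(r)\,2r\,dr\ge(1-s^2)\bigl(\log M(P)+n\log s\bigr),
\qquad 0<s<1.
\]
If $h=0$, divide by $1-s^2$ and let $s\to1$. Otherwise, the choice
$s^{-2}=1+\sqrt h$ gives $h/(1-s^2)=h+\sqrt h$ and
$\log(1/s)\le\sqrt h/2$, which proves \eqref{1.1}.
\end{proof}

\subsection{Proofs for Section 2}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Write $M=M(P)\ge1$, and define
\[
\rho_j:=\left(1+\frac1n\right)\max(1,|z_j|),\qquad
w_j:=\frac{z_j}{\rho_j^2}.
\]
Then $w_j$ has the same argument as $z_j$, and
\begin{equation}\label{3.1}
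|w_j|\le\frac{n}{n+1}\min\left(|z_j|,\frac1{|z_j|}\right),
\qquad |a_n|\prod_{j=1}^n\rho_j\le eM.
\end{equation}
Since $a_0$ and $a_n$ are nonzero integers, we have
$\prod_j|w_j|=|a_0a_n|\,(|a_n|\prod_j\rho_j)^{-2}\ge(eM)^{-2}$.
Therefore
\begin{equation}\label{3.2}
\sum_{j=1}^n\bigl|\log|z_j|\bigr|
\le\sum_{j=1}^n\log\frac1{|w_j|}\le2\log(eM)\le n\eta,
\end{equation}
which is the first estimate in \eqref{2.1}.

For $A,B\in\D$ we have
$|1-A\overline B|^2-|A-B|^2=(1-|A|^2)(1-|B|^2)>0$. Take
$A=z_j/(\rho_j\rho_k)$ and $B=z_k/(\rho_j\rho_k)$. Then
$A\overline B=w_j\overline{w_k}$, so that
\begin{equation}\label{3.3}
|z_j-z_k|\le\rho_j\rho_k\,|1-w_j\overline{w_k}|.
\end{equation}
The discriminant of $P$ is a nonzero integer. We multiply \eqref{3.3}
over the ordered pairs $j\ne k$, and then insert the diagonal factors,
which satisfy $1-|w_j|^2\ge1/(n+1)$ by \eqref{3.1}. This yields
\[
1\le|a_n|^{2n-2}\prod_{j\ne k}|z_j-z_k|
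\le(eM)^{2n-2}(n+1)^n\prod_{j,k=1}^n|1-w_j\overline{w_k}|.
\]
As $-\log|1-x|=\operatorname{Re}\sum_{m\ge1}x^m/m$ for $x\in\D$,
taking logarithms gives
\begin{equation}\label{3.4}
\sum_{m=1}^\infty\frac1m\biggl|\sum_{j=1}^nw_j^m\biggr|^2
=-\sum_{j,k=1}^n\log|1-w_j\overline{w_k}|\le n^2\eta.
\end{equation}
Thus $|\sum_jw_j^m|\le n\sqrt{m\eta}$ for each $m$. Finally,
$|u_j^m-w_j^m|=1-|w_j|^m\le m\log(1/|w_j|)$, and the second estimate
in \eqref{2.1} follows from \eqref{3.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Let $n\ge2$. Put $Q_n:=P_n/z$ if $P_n(0)=0$, and $Q_n:=P_n$
otherwise. Then $Q_n\in\Z[z]$ has $d\ge n-1$ simple zeros
$z_1,\dots,z_d$, and $|Q_n(0)|\ge1$. Since $\|z\|_0=e^{-1/2}$, we
have $\log\|Q_n\|_0\le\log\|P_n\|_0+1/2=o(n)$. Hence
$\eta_n:=\eta(Q_n)\to0$ by Proposition \ref{prop1.1}.

We now apply \eqref{2.1} to $Q_n$. The second estimate shows that
$\frac1d\sum_ju_j^m\to0$ for every $m\ge1$, and by conjugation for
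every integer $m\ne0$. Approximating $f$ on $\T$ by trigonometric
polynomials, as in Weyl's criterion, we obtain
\[
\lim_{n\to\infty}\frac1d\sum_{j=1}^df(u_j)
=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta.
\]
Given $\varepsilon>0$, choose $\delta>0$ so that
$|f(z)-f(z/|z|)|\le\varepsilon$ whenever $|\log|z||\le\delta$. By the
first estimate, at most $d\eta_n/\delta$ zeros of $Q_n$ lie outside
this annulus. Allowing for the possible zero of $P_n$ at the origin,
we conclude that
\[
\biggl|\int f\,d\nu_n-\frac1d\sum_{j=1}^df(u_j)\biggr|
\le\varepsilon+2\left(\frac{\eta_n}{\delta}+\frac1n\right)\sup_{\C}|f|.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
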